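# A maximum principle for limit categories: a short proof of Toda's decomposition for surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toda proved that the limit category of pure one-dimensional sheaves on a surface with nef anticanonical class is compactly generated and decomposes into quasi-BPS categories. We give a short direct proof of the full theorem. Limit categories are defined by one weight inequality for each cocharacter. We show that, across a Harder–Narasimhan stratum, all these inequalities follow from two of them, by the maximum principle for a piecewise linear function of one variable.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. Functors and fibre products are derived, points are $k$-points, and $\mathrm{Coh}$ is the bounded derived dg-category.

### Limit categories

For a virtual $\mathbb G_m$-representation $A=\sum A_n$, put
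$$\langle A\rangle=\sum_n n\dim A_n,\qquad \langle A\rangle_+=\sum_{n>0}n\dim A_n .$$
Let $X$ be a quasi-smooth stack with a rational line bundle $\delta$. A *graded point* is a map $\nu:B\mathbb G_m\to X$. A *regularization* of $\nu$ is a quasi-smooth map $u:\operatorname{Spec}\operatorname{Sym}(W[1])/\mathbb G_m\to X$ extending $\nu$, where $W$ is a finite-dimensional representation. Define the *excess* of $E\in\mathrm{Coh}(X)$ by
$$e_E(\nu)=\max\operatorname{wt}(u^*E)-\langle W\rangle_+-\tfrac12\langle\nu^*\mathbb L_X\rangle_+-\delta(\nu).$$
Here $u^*E$ is viewed as a complex of representations, $\delta(\nu)$ is the weight of $\nu^*\delta$, and $\max\emptyset=-\infty$.

The excess does not depend on $u$. Indeed, two regularizations are dominated by a regularization of their fibre product over $X\times B\mathbb G_m$. A quasi-smooth map of regularizations comes from an injection $W\to W'$. Pulling back along it tensors $u^*E$ with $\operatorname{Sym}((W'/W)[1])$, which adds $\langle W'/W\rangle_+$ to the highest weight.

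For quasi-compact $X$, the *limit category* $\mathsf L(X)_\delta\subset\mathrm{Coh}(X)$ consists of the objects with $e_E\le0$ everywhere. This is the two-sided condition of [T1, §2.2], since the lower bound at $\nu$ is the upper bound at $-\nu$. In general one sets
$$\mathrm{IndL}(X)_\delta=\lim_U\operatorname{Ind}\mathsf L(U)_\delta$$
over the quasi-compact opens $U$, and $\mathsf L(X)_\delta$ denotes the compact objects.

### The theorem

Let $S$ be a smooth quasi-projective surface, and let $B,H$ be rational divisor classes with $H$ ample. Let $\mathfrak M(\beta,\chi)$ be the derived stack of compactly supported pure one-dimensional sheaves of class $\beta$ and Euler characteristic $\chi$. Semistability refers to the slope
$$\mu(\beta,\chi)=\frac{\chi+(K_S/2-B)\beta}{H\beta}.$$
A divisor $D$ gives the line bundle $\delta_D=\det\Gamma(\mathcal F(D))\otimes\det\Gamma(\mathcal F)^{-1}$. Its weight at a graded sheaf $\bigoplus\mathcal F_n$ is $\sum n\,D\cdot[\mathcal F_n]$. Extend this linearly to rational $D$, and set
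$$w_\beta=w+\tfrac12\beta(K_S+\beta),\qquad D(\beta,w)=\mu(\beta,w)H+\tfrac12\beta+B .$$
The *quasi-BPS category* is $\mathbb T^+(\beta,\chi)_{w_\beta}=\mathsf L(\mathfrak M(\beta,\chi)^{\rm ss})_{\delta_{D(\beta,w)}}$.

**Theorem** (Toda [T1, Theorem 1.2]). *Let $-K_S$ be nef, let $\beta$ be nonzero and effective, and let $\chi,w\in\mathbb Z$. Put $\delta=\delta_{D(\beta,w)}$. Then $\mathrm{IndL}(\mathfrak M(\beta,\chi))_\delta$ is compactly generated, and there is a semiorthogonal decomposition*
$$\mathsf L(\mathfrak M(\beta,\chi))_\delta=\Big\langle\bigotimes_{i=1}^{\ell}\mathbb T^+(\beta_i,\chi_i)_{w_{i,\beta_i}}\Big\rangle .$$
*It is indexed by the partitions $(\beta,\chi,w)=\sum(\beta_i,\chi_i,w_i)$ with*
$$\mu(\beta_i,w_i)=\mu(\beta,w),\qquad \mu(\beta_1,\chi_1)>\dots>\mu(\beta_\ell,\chi_\ell),$$
*and ordered by decreasing $o=\sum(H\beta_i)\,\mu(\beta_i,\chi_i)^2$. Distinct summands with equal $o$ are mutually orthogonal.*

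### Previous work and what is new

Pădurariu and Toda [PT] introduced limit categories and proved the theorem for Higgs bundles, building on [ŠV] and [HLS]. The only proof of the general case known to me is Toda's. In [T1] he deduces it from the decomposition theorem and the Künneth formula of [T2, Theorems 4.24 and 4.27]. That decomposition theorem rests on the window theorem of [HL2], étale slices, a symmetric enlargement of the local model, Koszul duality, and the local decomposition of [PT, §6].

The proof below uses none of these results, and it needs no good moduli spaces or matrix factorizations. The new idea is Proposition 2. It settles the main difficulty, which is that a suitable extension of an object across a stratum satisfies *all* the weight conditions. After that, one operation (Corollary 5) gives both the decomposition and the Künneth formula. As a by-product, for quotient stacks the one-stratum decomposition (Proposition 6) holds without the assumption in [T2] that the centre has a good moduli space. We do not treat the more general stacks of [T2].

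The remaining techniques are adapted from known ones and are proved here. Removing extreme weights is the usual method for windows [Se, HL2]. The local cohomology estimate follows [Te]. Section 6 proves a coarse form of the decomposition of [BPT], using optimal cocharacters as in [Ke, ŠV]. The numerical computations of §7 follow [T1].

We use base change, Grothendieck duality, the theorems of Sumihiro and Białynicki-Birula, the Harder–Narasimhan stratification as recalled in §7, and the following standard facts.

* **(F1)** For a quotient stack $X$ of finite type and an open $U$, $\mathrm{Coh}(U)$ is the Verdier quotient of $\mathrm{Coh}(X)$ by the objects supported outside $U$.
* **(F2)** For such stacks, $\mathrm{Coh}(X_1\times X_2)=\mathrm{Coh}(X_1)\otimes\mathrm{Coh}(X_2)$ [DG1].
* **(F3)** A limit of presentable dg-categories along continuous functors with left adjoints is the colimit along the left adjoints [DG2, §1].

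## 2. Setting

In §§2–6, $X=Q/G$. Here $G$ is a product of general linear groups, and $Q$ is a quasi-smooth derived scheme with an equivariant closed immersion $j:Q\to Y$ into a smooth quasi-projective variety. Write $\mathbb L=\mathbb L_X$. We assume **symmetry**: for every torus $T\to G$ fixing a point $x\in Q$, the virtual $T$-representation $\mathbb L|_x$ is self-dual.

A graded point is a pair $(x,\nu)$ with $\nu$ a cocharacter fixing $x$. Let $W$ be the conormal bundle of $j$, and let $\Phi_x(E)$ be the fibre at $x$ of the perfect complex $j_*E$. The fibre $Q\times_Yx=\operatorname{Spec}\operatorname{Sym}(W_x[1])$ is a regularization. Hence
$$e_E(x,\nu)=\max\operatorname{wt}_\nu\Phi_x(E)-h(x,\nu),\qquad h(x,\nu)=\langle W_x+\tfrac12\mathbb L|_x\rangle_++\delta(\nu).$$
For fixed $\nu$, the function $h$ is locally constant and $e_E$ is upper semicontinuous on the fixed locus $Q^\nu$. For fixed $x$, both extend to piecewise linear functions on the real cocharacters of any torus fixing $x$. In an exact triangle, the excess of each term is at most the maximum of the other two.

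**Hall correspondences.** Fix a cocharacter $\lambda$, with parabolic $P$ and centralizer $G_\lambda$. Fix a connected component $Q^0$ of its derived fixed locus, with attractor $Q^+$. We obtain
$$Z=Q^0/G_\lambda\xleftarrow{\ q\ }Q^+/P\xrightarrow{\ p\ }X .$$
These are the components of the stacks of graded and filtered points of $X$ [HL1, HL2]. Superscripts such as $>0$ on a bundle or complex always refer to $\lambda$-weights.

Let $Y^0$ be the component of $Y^\lambda$ containing $Q^0$, with the other components of $Q^\lambda$ deleted. Let $\pi:Y^+\to Y^0$ be its attractor. The map $\pi$ is smooth and affine, and $\pi_*\mathcal O$ has weights $\le0$, with weight zero part $\mathcal O_{Y^0}$.

Near $z\in Q^0$, the scheme $Q$ is the derived zero locus of $\lambda$-eigenfunctions indexed by a basis of $W_z$. Those of weight $0$ cut out $Q^0\subset Y^0$, and those of weight $\le0$ cut out $Q^+\subset Y^+$. So $q$ is quasi-smooth, and along $Z$
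$$\mathbb L_Z=\mathbb L^0,\qquad \mathbb L_{Q^+/P}=\mathbb L^{\le0},\qquad \mathbb L_p=\mathbb L^{>0}[1].$$
The stack $Z$, with the embedding $j^0:Q^0\to Y^0$, again satisfies our assumptions. We give it the parameter
$$\delta_Z=\delta-\tfrac12\det\mathbb L^{>0},$$
and usually omit parameters from the notation.

For $c\in\mathbb Q$, let $\mathrm{Coh}(Z)_c$ be the part of $\lambda$-weight $\delta_Z(\lambda)+c$. It is zero if this number is not an integer. For $F\in\mathrm{Coh}(Z)_c$,
$$e_F(z,\nu+n\lambda)=e_F(z,\nu)+nc. \tag{1}$$
In particular $e_F(z,\pm\lambda)=\pm c$ on the support of $F$, so $\mathsf L(Z)\subset\mathrm{Coh}(Z)_0$. For $E\in\mathrm{Coh}(X)$ put
$$e^\pm(E)=\max_{z\in Q^0}e_E(z,\pm\lambda).$$
Each of these is $-\infty$ or lies in a fixed coset of $\mathbb Z$.

Finally, after conjugating by $P$, every graded point of $Q^+/P$ has the form $(y,\nu)$ with $\nu$ in $G_\lambda$. It specializes inside $Q^\nu$ to $(\bar y,\nu)$, where $\bar y=\lim_{t\to0}\lambda(t)y\in Q^0$.

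## 3. The maximum principle

The *width* of a complex of $\mathbb G_m$-representations is the highest weight of its cohomology minus the lowest.

**Lemma 1.** *Let $K$ be an equivariant perfect complex on a smooth $\mathbb G_m$-variety. Let $z$ be a fixed point that is an isolated point of the support of $K$, with cotangent weights $a_1,\dots,a_n$. Then $K|_z$ has width at least $\sum|a_i|$.*

*Proof.* Pass to an invariant affine neighbourhood in which the support is $\{z\}$. Choose eigenfunctions $x_i$ of weights $a_i$ that are local coordinates at $z$. The complex $\Gamma(K)$ has nonzero finite-dimensional cohomology. We obtain $K|_z$ from it by taking the cones of $x_1,\dots,x_n$ in turn. Each $x_i$ acts nilpotently on cohomology. So its cone adds $\max(a_i,0)$ to the highest weight and $\min(a_i,0)$ to the lowest. ∎

Call the Hall correspondence a **stratum** if $p$ is a closed immersion and $H^{-1}(\mathbb L|_z)$ has no negative $\lambda$-weights for $z\in Q^0$. In that case write $\Sigma=G\times_PQ^+\subset Q$ and $U=(Q\setminus\Sigma)/G$.

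**Proposition 2.** *For a stratum, the following hold.*

*(a) If $E\ne0$ is supported on $\Sigma$, then $e^+(E)+e^-(E)\ge0$.*

*(b) If $E|_U\in\mathsf L(U)$, $e^+(E)\le0$ and $e^-(E)<0$, then $E\in\mathsf L(X)$.*

*Proof.* Let $z\in Q^0$, let $\nu$ be a cocharacter of $G_\lambda$ fixing $z$, and let $T=\mathbb G_m^2$ act through $(\lambda,\nu)$. Choose $T$-eigenfunctions near $z$ on $Y$ that vanish at $z$ and give a basis of the Zariski cotangent space $T_z^*\Sigma$. After shrinking, their zero locus is a smooth $T$-variety $N$ with $N\cap\Sigma=\{z\}$. As virtual representations,
$$T_z^*N=T_z^*Y-T_z^*\Sigma=W_z+\mathbb L^{>0}|_z-H^{-1}(\mathbb L^{\le0}|_z).$$
By hypothesis, $\lambda$ acts trivially on the last term. Let $m_\alpha$ be the multiplicity of the character $\alpha$ in $W_z+\frac12\mathbb L|_z$. For every cocharacter $\rho$ of $T$ we then have
$$h(z,\rho)=\sum_\alpha m_\alpha\max(\alpha(\rho),0)+\delta(\rho),$$
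and, by symmetry,
$$\sum_{\alpha(\rho)=0}m_\alpha|\alpha(\lambda)|=\text{the sum of the absolute values of the $\lambda$-weights of }T_z^*N^\rho. \tag{2}$$

(a) The support of $E$ is closed and invariant, so it contains some $z\in Q^0$. Apply Lemma 1 to $j_*E|_N$ and use (2) with $\rho=0$. The $\lambda$-width of $\Phi_z(E)$ is at least $h(z,\lambda)+h(z,-\lambda)$, which proves (a).

(b) Only the graded points of $Q^+/P$ remain to be checked. By semicontinuity it suffices to treat $(z,\nu)$ as above, with $\Phi_z(E)\neq0$. For $t\in\mathbb R$ put
$$f(t)=e_E(z,\nu+t\lambda)=\max_\alpha\alpha(\nu+t\lambda)-h(z,\nu+t\lambda),$$
where $\alpha$ runs over the $T$-weights of $\Phi_z(E)$. This function is piecewise linear, with finitely many break points, all rational. Its slope is $-e_E(z,-\lambda)>0$ for $t\ll0$ and $e_E(z,\lambda)\le0$ for $t\gg0$. So $f$ attains its maximum, and at the smallest maximizer $t_0$ its slope strictly decreases.

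Suppose that $f(t_0)>0$. Let $\rho$ be an integral positive multiple of $\nu+t_0\lambda$, and put $a=\max\operatorname{wt}_\rho\Phi_z(E)$. Then $a>h(z,\rho)$. Let $K$ be the summand of $j_*E|_{N^\rho}$ of $\rho$-weight $a$.

If $y\in N^\rho\setminus\{z\}$ is near $z$, then $K|_y=0$. Indeed, either $y\notin Q$, or $(y,\rho)$ is a graded point of $U$ with $h(y,\rho)=h(z,\rho)<a$. So Lemma 1 and (2) give
$$\lambda\text{-width of }K|_z\ \ge\sum_{\alpha(\rho)=0}m_\alpha|\alpha(\lambda)|.$$
The left side is the jump at $t_0$ in the slope of $\max_\alpha\alpha(\nu+t\lambda)$. The right side is the jump in the slope of $h(z,\nu+t\lambda)$. Thus the slope of $f$ does not decrease at $t_0$, a contradiction. Hence $e_E(z,\nu)=f(0)\le f(t_0)\le0$. ∎

## 4. Removing the highest weight

In this section we assume only that $p$ is proper. Then $Q^+\to Q$ is a closed immersion, since on classical truncations it is a proper monomorphism. Put $I=p_*q^*$, and let $R_cE$ be the summand of $q_*p^!E$ of $\lambda$-weight $\delta_Z(\lambda)+c$. Thus
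$$\operatorname{Hom}(IF,E)=\operatorname{Hom}(F,R_cE)\qquad\text{for }F\in\mathrm{Coh}(Z)_c .$$
For $z\in Q^0$, let $\Phi_z^c(E)$ be the summand of $\Phi_z(E)$ of $\lambda$-weight $h(z,\lambda)+c$.

**Lemma 3.** *Suppose $e^+(E)\le c$. Then $R_cE$ is coherent. Up to a fixed shift, naturally in $E$ and equivariantly,*
$$\Phi_z(R_cE)\cong\Phi_z^c(E)\otimes\det(W^{>0}+\mathbb L^{>0})^{-1}. \tag{3}$$
*In particular $R_cE=0$ if $e^+(E)<c$. For each graded point $(z,\nu)$ of $Z$,*
$$e_{R_cE}(z,\nu)\le e_E(z,\nu+n\lambda)-nc\qquad\text{for }n\gg0. \tag{4}$$

*Proof.* Let $p_Y:Y^+/P\to Y/G$ and $j^+:Q^+\to Y^+$ be the natural maps. Put $v=\delta_Z(\lambda)+c$ and
$$K=p_Y^!j_*E=p_Y^*j_*E\otimes\det\mathbb L_{p_Y}[\dim p_Y].$$
Along $Q^0$, $\det\mathbb L_{p_Y}$ is the line in (3), and its $\lambda$-weight is $\delta_Z(\lambda)-h(z,\lambda)$. So $K|_{Y^0}$ has weights $\le v$. We claim that the natural maps
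$$j^0_*q_*p^!E\longrightarrow\pi_*j^+_*p^!E\longrightarrow\pi_*K\longrightarrow K|_{Y^0}$$
are isomorphisms in weights $\ge v$. We argue from right to left. In each case the fibre of the map is filtered, finitely in each weight, by tensor products of the target with bundles of negative weight.

* For the right map, these bundles are the negative weight summands of $\pi_*\mathcal O$.
* For the middle map, work locally. The equations of $Q$ of positive weight vanish on $Y^+$, so $Q\times_YY^+=Q^+\times\operatorname{Spec}\Lambda$ with $\Lambda=\operatorname{Sym}(W^{>0}[1])$. By base change the map is $\operatorname{Hom}_\Lambda(k,\pi_*K)\to\pi_*K$. The Koszul resolution of $k$ gives the bundles $\operatorname{Sym}^n(W^{>0})^\vee$ for $n>0$.
* The source of the left map is the cohomology of the nilradical $\mathfrak u$ of $\operatorname{Lie}P$ with coefficients in the target. The Chevalley–Eilenberg complex gives $\bigwedge^n\mathfrak u^\vee$ for $n>0$.

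Thus $j^0_*R_cE$ is the weight $v$ summand of the perfect complex $K|_{Y^0}$. This proves coherence and (3).

Let $h_Z$ be the function $h$ for $Z$. For $\rho=\nu+n\lambda$ with $n\gg0$, the definitions give
$$h(z,\rho)=h_Z(z,\rho)+\langle W^{>0}+\mathbb L^{>0}\rangle,$$
with the bracket taken for $\rho$. So (3) gives $e_{R_cE}(z,\rho)\le e_E(z,\rho)$, and (4) follows from (1). ∎

Fix $F\in\mathrm{Coh}(Z)_c$. A *lift* of a graded point $(x,\nu)$ of $X$ is a $\nu$-fixed point of the fibre $p^{-1}(x)\subset G/P$. It is represented by a conjugate $(y,\nu')$ of $(x,\nu)$ with $y\in Q^+$ and $\nu'$ in $G_\lambda$. Its *value* is $e_F(\bar y,\nu')$. For $z\in Q^0$, the point $(z,\lambda)$ has the *tautological* lift $P\in G/P$, of value at most $c$. Below, $\dim$ is the total dimension of cohomology.

**Lemma 4.** *The excess $e_{IF}(x,\nu)$ is at most the largest value of a lift of $(x,\nu)$. If all non-tautological lifts of $(z,\lambda)$ have value $<c$, then $\dim\Phi_z^c(IF)=\dim\Phi_z(F)$.*

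*Proof.* Let $C$ be the conormal bundle of $i:Q^+\to Y$. The complex $j_*IF$ is the push-forward of $i_*q^*F$ along $Y/P\to Y/G$. So $\Phi_x(IF)=\Gamma(G/P,K)$, where $K$ is the restriction of $i_*q^*F$ to the fibre over $x$.

At a $\nu$-fixed point $m\in G/P$, the fibre $K|_m$ vanishes unless $m$ is a lift $(y,\nu')$. In that case $K|_m$ is the pull-back of $F$ to $Q^+\times_Yy=\operatorname{Spec}\operatorname{Sym}(C_y[1])$, which is a regularization of $(\bar y,\nu')$. We may compute the $\nu'$-weights of bundles at $\bar y$. There
$$C=W+\mathbb L^{>0}+T_m^*(G/P),\qquad \tfrac12\langle\mathbb L\rangle_++\delta=\tfrac12\langle\mathbb L^0\rangle_++\langle\mathbb L^{>0}\rangle_++\delta_Z,$$
the second equality by symmetry. Therefore
$$\max\operatorname{wt}(K|_m)-\langle T_m^*(G/P)\rangle_+=h(x,\nu)+e_F(\bar y,\nu'). \tag{5}$$

Filter $\Gamma(G/P,K)$ by local cohomology along the Białynicki-Birula cells of $\nu$. Let $M$ be a fixed component, and let $\mathcal N_\pm$ be the parts of its normal bundle of positive and negative $\nu$-weight. Filter the term of $M$ by the order of pole along its cell and the degree along the fibres of the cell. Up to shift, the associated graded is
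$$\Gamma\big(M,\ K|_M\otimes\det\mathcal N_-\otimes\operatorname{Sym}(\mathcal N_-\oplus\mathcal N_+^\vee)\big).$$
The line $\det\mathcal N_-$ has weight $-\langle T_m^*(G/P)\rangle_+$, and the symmetric algebra has generators of negative weight. So (5) gives the first assertion.

For the second, the tautological lift $m$ is an isolated fixed point, and only $K|_m\otimes\det\mathcal N_-$ contributes to $\Phi_z^c(IF)$. The $\lambda$-fixed locus of $Q^+\times_Yz$ is $Q^0\times_{Y^0}z$. So the reduction of $K|_m$ modulo $C^{\ne0}$ is $\Phi_z(F)$, which has a single $\lambda$-weight. Hence $K|_m$ has a finite filtration with associated graded $\Phi_z(F)\otimes\operatorname{Sym}(C^{\ne0}[1])$. Its highest weight part is a shift of $\Phi_z(F)\otimes\det C^{>0}$. ∎

**Corollary 5.** *Let $e^+(E)\le c$ and $F=R_cE$. Suppose that all non-tautological lifts of all the points $(z,\lambda)$ have value $<c$. Then the cone $E'$ of the counit $IF\to E$ has $e^+(E')<c$.*

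*Proof.* Lemma 4 gives $e^+(IF)\le c$. By adjunction, $R_cIF\to R_cE$ is split surjective. By (3), so is $\Phi_z^c(IF)\to\Phi_z^c(E)$. Both sides have dimension $\dim\Phi_z(F)$, so this map is an isomorphism. ∎

## 5. One stratum

**Proposition 6.** *For a stratum, the restriction $\mathsf L(X)\to\mathsf L(U)$ has a fully faithful left adjoint, and $I$ is an equivalence from $\mathsf L(Z)$ to the kernel of restriction. Hence $\mathsf L(X)=\langle\mathsf L(Z),\mathsf L(U)\rangle$.*

*Proof.* Lifts are now unique, so the hypothesis on lifts in Corollary 5 is vacuous. If $c=e^+(E)$ is finite, we *peel* $E$ by replacing it with $E'=\operatorname{cone}(IR_cE\to E)$. The map $E\to E'$ is an isomorphism over $U$. By Corollary 5 and Lemma 4,
$$e^+(E')\le c-1,\qquad e^-(E')\le\max(e^-(E),-c). \tag{6}$$
We also use the duality $\mathbb D=\mathcal Hom(-,j^!\mathcal O_Y)$ of $\mathrm{Coh}(X)$. Since $j_*\mathbb DE=(j_*E)^\vee$, we have $e^\pm(\mathbb DE)=e^\mp(E)\pm\kappa$ for a constant $\kappa$.

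*Step 1. If $e^-(E_1)+e^+(E_2)<0$, then $\operatorname{Hom}(E_1,E_2)=\operatorname{Hom}(E_1|_U,E_2|_U)$.*

First let $E_1\ne0$ be supported on $\Sigma$, and put $c=e^+(E_1)$. Proposition 2(a) gives $c\ge-e^-(E_1)>e^+(E_2)$. So $\operatorname{Hom}(IR_cE_1,E_2)=0$ by Lemma 3, and peeling does not increase $e^-(E_1)$. By (6) and Proposition 2(a), repeated peeling reduces $E_1$ to zero. Hence $\operatorname{Hom}(E_1,E_2)=0$. By duality, the same holds if $E_2$ is supported on $\Sigma$.

In general, (F1) expresses $\operatorname{Hom}(E_1|_U,E_2|_U)$ as the filtered colimit of $\operatorname{Hom}(E_1,E_3)$ over the maps $E_2\to E_3$ whose cone is supported on $\Sigma$. By peeling, the maps with $e^-(E_1)+e^+(E_3)<0$ are cofinal. For these, the previous paragraph applied to the cone gives $\operatorname{Hom}(E_1,E_3)=\operatorname{Hom}(E_1,E_2)$.

*Step 2. The left adjoint.* Extend $A\in\mathsf L(U)$ to some $E\in\mathrm{Coh}(X)$. By peeling $\mathbb DE$, arrange that $e^-(E)<0$. Then peel $E$ as long as $e^+(E)>0$. By (6) this preserves $e^-(E)<0$ and ends with $e^+(E)\le0$.

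Proposition 2(b) now gives $E\in\mathsf L(X)$. Step 1 gives $\operatorname{Hom}(E,E_2)=\operatorname{Hom}(A,E_2|_U)$ for all $E_2\in\mathsf L(X)$. So $A\mapsto E$ is a left adjoint, and it is fully faithful because $E|_U=A$.

*Step 3. The kernel.* By Lemma 4, and by (4) with $c=0$, the functors $I$ and $R_0$ form an adjoint pair between $\mathsf L(Z)$ and the kernel. For $E$ in the kernel, the cone of $IR_0E\to E$ is supported on $\Sigma$ and has $e^-\le0$. It has $e^+<0$ by Corollary 5, so it vanishes by Proposition 2(a).

Finally, $I$ is conservative, since $p$ is a closed immersion and $q$ has a section. So the unit is invertible too. ∎

## 6. The Künneth formula

**Proposition 7.** *If $p$ is proper for every Hall correspondence of $X_1,\dots,X_\ell$, then*
$$\bigotimes_i\mathsf L(X_i)_{\delta_i}\simeq\mathsf L\Big(\prod_iX_i\Big)_{\boxtimes\delta_i}.$$

*Proof.* First let $X$ be any stack with this property. Let $\mathcal A(X)$ be the triangulated subcategory generated by all $I\,\mathrm{Coh}(Z)_c$ with $c>0$. Lemma 3 gives $\operatorname{Hom}(\mathcal A(X),\mathsf L(X))=0$. We claim that $\mathcal A(X)$ and $\mathsf L(X)$ generate $\mathrm{Coh}(X)$.

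Use the trace form $(\ ,\ )$ on commuting cocharacters, and put
$$r(E)=\sup_{x,\ \nu\ne0}e_E(x,\nu)/|\nu| .$$
In a fixed maximal torus, only finitely many subtori $T$ occur as identity components of stabilizers. On each, only finitely many functions $h=h(x,\cdot)$ occur. So $r(E)$ is the largest of finitely many numbers of the form $\max_{|\nu|=1}(\alpha(\nu)-h(\nu))$, with $\alpha$ a character of such a $T$. This has two consequences.

* These numbers tend to infinity with $\alpha$. So $r$ takes only finitely many values below any bound.
* If $r(E)>0$, the supremum is attained, and only on finitely many components $(Z,\lambda)$ with $\lambda$ primitive. Indeed, $h$ is linear on the cones of a finite rational fan. On the unit vectors of such a cone, a positive maximum of a rational linear form is attained in a single rational direction, that of its nearest-point projection to the cone.

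Call these components *extremal*. Suppose $r=r(E)>0$, choose an extremal component $(Z,\lambda)$, and put $c=r|\lambda|$ and $F=R_cE$. Letting $n\to\infty$ in (4) gives
$$e_F(z,\nu)\le\lim_{n\to\infty}r\big(|\nu+n\lambda|-n|\lambda|\big)=r\,\frac{(\lambda,\nu)}{|\lambda|}.$$
By Cauchy–Schwarz, a lift $(y,\nu')$ of a graded point $(x,\nu)$ with $\nu$ primitive has value $<r|\nu|$ unless $\nu'=\lambda$. In that exceptional case $(x,\nu)$ lies in $Z$ and the lift is tautological.

So $e_{IF}(x,\nu)<r|\nu|$ outside $Z$ by Lemma 4, and Corollary 5 applies on $Z$. The cone of $IF\to E$ therefore has smaller $r$, or the same $r$ and fewer extremal components. After finitely many steps we reach $r\le0$, that is, an object of $\mathsf L(X)$. This proves the claim.

Now let $X=\prod X_i$. Excess is additive under exterior products. So by (F2), $\mathcal B=\bigotimes\mathsf L(X_i)$ is a thick subcategory of $\mathsf L(X)$. An exterior product with one factor in $\mathcal A(X_i)$ lies in $\mathcal A(X)$: use cocharacters that are trivial on the other factors. By (F2) and the claim, $\mathcal A(X)$ and $\mathcal B$ split-generate $\mathrm{Coh}(X)$.

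Thus any $E\in\mathsf L(X)$ is a retract of an object $E_1$ in a triangle $A\to E_1\to E_2$, with $A\in\mathcal A(X)$ and $E_2\in\mathcal B$. Since $\operatorname{Hom}(A,E)=0$, the retraction factors through $E_2$. Hence $E\in\mathcal B$. ∎

## 7. Proof of the theorem

**The setting of §2 applies.** Let $X\subset\mathfrak M(\beta,\chi)$ be a quasi-compact open. Choose a smooth projective compactification of $S$ with a very ample $\mathcal O(1)$, and integers $n\gg m\gg0$. Let $Q$ be the frame bundle of the vector bundle $\Gamma(\mathcal F(m))$ on $X$, of rank $d$. Then $X=Q/\mathrm{GL}_d$.

The quotient $k^d\otimes H^0(\mathcal O(n))\to\Gamma(\mathcal F(m+n))$ defines an equivariant map from $Q$ to a Grassmannian. On classical truncations this is Grothendieck's immersion of an open part of a Quot scheme. So it is a closed immersion into an invariant open subset $Y$.

The tangent complex at $\mathcal F$ is $\operatorname{RHom}(\mathcal F,\mathcal F)[1]$, so $X$ is quasi-smooth. If a torus decomposes $\mathcal F$ as $\bigoplus\mathcal F_\alpha$, Riemann–Roch gives the character
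$$\mathbb L|_{\mathcal F}=\sum_{\alpha,\alpha'}\big([\mathcal F_\alpha]\cdot[\mathcal F_{\alpha'}]\big)\,t^{\alpha-\alpha'}. \tag{7}$$
This is self-dual.

**The strata.** We recall the Harder–Narasimhan stratification; see [HL1, §6.4]. For each $a$ there are finitely many types $\tau=((\beta_i,\chi_i))_{i=1}^\ell$ with $o(\tau)\le a$. The sheaves of these types form a quasi-compact open $X_a$. The trivial type has the smallest value of $o$. The stacks of Harder–Narasimhan filtrations of the types with $o(\tau)=a$ embed as disjoint closed substacks of $X_a$.

Give the factors $\mathcal F_i$ weights $\lambda_1>\dots>\lambda_\ell$. The substack of type $\tau$ is then a finite disjoint union of stacks $Q^+/P$, with centre
$$Z_\tau=\prod_i\mathfrak M(\beta_i,\chi_i)^{\rm ss}.$$

These are strata in our sense. By Serre duality, the negative weight part of $H^{-1}(\mathbb L)$ is $\bigoplus_{i<j}\operatorname{Ext}^0(\mathcal F_i,\mathcal F_j\otimes\omega_S)$. If a nonzero such map had image $\mathcal G$, then semistability and the nefness of $-K_S$ would give
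$$\mu(\mathcal F_i)\le\mu(\mathcal G)\le\mu(\mathcal G\otimes\omega_S^{-1})\le\mu(\mathcal F_j).$$
This is impossible for $i<j$.

**Decomposition and compact generation.** Let $a_0<a_1<\cdots$ be the values of $o$. Apply Proposition 6 to the disjoint closed strata of $X_{a_n}$, one at a time. We get
$$\mathsf L(X_{a_n})=\Big\langle\bigoplus_{o(\tau)=a_n}\mathsf L(Z_\tau),\ \mathsf L(X_{a_{n-1}})\Big\rangle,$$
where the second term is embedded by the left adjoint of restriction. The $X_{a_n}$ are cofinal among quasi-compact opens. So (F3) gives
$$\mathrm{IndL}(\mathfrak M(\beta,\chi))=\operatorname{colim}_n\operatorname{Ind}\mathsf L(X_{a_n})=\operatorname{Ind}\Big(\bigcup_n\mathsf L(X_{a_n})\Big).$$
This proves compact generation. The union is idempotent complete, so it is the category of compact objects. It is decomposed into the $\mathsf L(Z_\tau)$ in the stated order.

**The summands.** At a graded point of $Z_\tau$, write $\mathcal F_i=\bigoplus_n\mathcal F_{i,n}$ and $\gamma_i=\sum_nn[\mathcal F_{i,n}]$. By (7), $\det\mathbb L^{>0}$ has weight $\sum_{i<j}(\gamma_i\beta_j-\beta_i\gamma_j)$.

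Define $w_i\in\mathbb Q$ by $\mu(\beta_i,w_i)=\mu(\beta,w)$. Then $\sum w_i=w$. The weight of $\delta_{Z_\tau}$ is $\sum_iD_i\gamma_i$, where
$$D_i=D(\beta,w)+\tfrac12\sum_{j<i}\beta_j-\tfrac12\sum_{j>i}\beta_j=D(\beta_i,w_i)+\sum_{j<i}\beta_j .$$

Proposition 7 applies to the semistable stacks. Indeed, the summands of a semistable sheaf all have its slope. Conversely, if the quotients of a filtration of a semistable sheaf all have its slope, they are automatically semistable. So on classical truncations each $Q^+/P$ is open and closed in a relative flag Quot scheme with fixed Hilbert polynomials, and $p$ is proper. Hence
$$\mathsf L(Z_\tau)\simeq\bigotimes_i\mathsf L(\mathfrak M(\beta_i,\chi_i)^{\rm ss})_{\delta_{D_i}}\simeq\bigotimes_i\mathsf L(\mathfrak M(\beta_i,\chi_i)^{\rm ss})_{\delta_{D(\beta_i,w_i)}} .$$
The second equivalence twists the $i$-th factor by the line bundle of the integral class $-\sum_{j<i}\beta_j$.

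Scalar automorphisms must act on a nonzero object of the resulting $i$-th factor with weight $D(\beta_i,w_i)\beta_i=w_{i,\beta_i}$. Since $\frac12\beta_i(K_S+\beta_i)$ is an integer, the factor vanishes unless $w_i\in\mathbb Z$. When $w_i\in\mathbb Z$, it is $\mathbb T^+(\beta_i,\chi_i)_{w_{i,\beta_i}}$. This proves the theorem. ∎
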